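\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}
\title[Thresholds for randomized GP hierarchies]{Regularity thresholds for randomized Gross-Pitaevskii hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy problem for the randomized Gross-Pitaevskii hierarchies of Sohinger and Staffilani. For the \emph{independently randomized hierarchy} on $\T^d$, we extend the known range of regularity $\alpha>\frac d4$ to $\alpha\geq0$ for permutation-symmetric data. We show that both ranges are optimal, that adapted solutions are unique and continuous in time, and that smooth factorized data can blow up. For the \emph{dependently randomized hierarchy} on $\T^3$, we remove the non-resonance condition. Well-posedness holds exactly for $\alpha>\frac32$ for arbitrary data, and exactly for $\alpha>1$ for symmetric data. For bosonic data it holds whenever $\alpha>\frac34$. This includes the energy regularity, at which the deterministic hierarchy is ill-posed. It fails for bosonic data when $\alpha\leq\frac12$, and the range $\frac12<\alpha\leq\frac34$ is left open.
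\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: The hierarchy and its randomizations}
The Gross-Pitaevskii (GP) hierarchy is a linear system for a sequence $\Gamma=(\gamma^{(k)})_{k\geq1}$ of density matrices $\gamma^{(k)}:\T^{dk}\times\T^{dk}\to\mathbb{C}$. It arises in the derivation of the cubic nonlinear Schr\"odinger equation from many-body dynamics \cite{ESY}. On $\T^3$, the spacetime estimate on which the approach of Klainerman and Machedon \cite{KM} rests holds at regularity $\alpha>1$ and fails at the energy regularity $\alpha=1$ \cite{GSS}. This led Sohinger and Staffilani \cite{SoSt} to insert random signs into the collision operator:
\begin{equation}\label{GP}
i\partial_t\gamma^{(k)}+(\Delta_{\vec x_k}-\Delta_{\vec x_k'})\gamma^{(k)}=[B^{(k+1)}]^{\omega_{k+1}}\gamma^{(k+1)},\qquad \gamma^{(k)}(0)=\gamma_0^{(k)}.
\end{equation}
The hierarchy is \emph{independently randomized} if $\omega_2,\omega_3,\ldots$ are independent, \emph{dependently randomized} if they all equal one parameter $\omega$, and \emph{deterministic} if all signs are $+1$. We write $\Omega$ for the probability space in either random case, and use the norms
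\[
\|\Gamma\|_{\HH^\alpha_\xi}=\sum_{k\geq1}\xi^k\|\gamma^{(k)}\|_{H^\alpha},\qquad
\|\Gamma\|_{L^2(\Omega)\HH^\alpha_\xi}=\sum_{k\geq1}\xi^k\|\gamma^{(k)}\|_{L^2(\Omega)H^\alpha}.
\]
The remaining notation is given in Section \ref{notation}.

Sohinger \cite{So} constructed local solutions in $L^\infty_tL^2(\Omega)\HH^\alpha_\xi$ from data in $\HH^\alpha_{\xi'}$, with $\xi/\xi'$ small. In the independent case he assumed $\alpha>\frac d4$. In the dependent case he allowed $\alpha\geq0$, but only for \emph{non-resonant} data, whose Fourier coefficients vanish unless the frequencies have strictly decreasing lengths. This excludes all nonzero symmetric matrices of order at least two, and in particular factorized data. Continuity in time was obtained under extra regularity, and uniqueness was not addressed.

\subsection{Statement of the problem. Main results}
We ask for which $\alpha$ the problem \eqref{GP} can be solved. The answer depends on the symmetry of the data, which may be \emph{arbitrary}, \emph{symmetric} (invariant when the same permutation is applied to $\vec x_k$ and $\vec x'_k$), or \emph{bosonic} (invariant under permutations of $\vec x_k$ and of $\vec x_k'$ separately). Factorized data $|\phi\rangle\langle\phi|^{\otimes k}$ and marginals of bosonic wave functions are bosonic.

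Call data \emph{finite} if they have finitely many nonzero Fourier coefficients in total. Such data are dense in each class, and for them \eqref{GP} is solved by a finite Duhamel expansion. For a given class and a given $\alpha$, we say that the hierarchy is:
\begin{itemize}
\item \emph{well-posed} if for every $\xi'>0$ there are $T,\xi>0$ such that this solution map extends to a bounded map from the data of the class in $\HH^\alpha_{\xi'}$ to $C([0,T];L^2(\Omega)\HH^\alpha_\xi)$, whose values solve \eqref{GP};
\item \emph{ill-posed} if for all $t,\xi,\xi'>0$ there are finite data of the class, of norm one in $\HH^\alpha_{\xi'}$, for which $\inf_\Omega\|\Gamma(t)\|_{\HH^\alpha_\xi}$ is arbitrarily large.
\end{itemize}
Ill-posedness thus means norm inflation for \emph{every} value of the random parameter.

A solution of the independently randomized hierarchy is \emph{adapted} if each $\gamma^{(k)}$ depends only on $\omega_{k+1},\omega_{k+2},\ldots$. The solutions in \cite{So} have this property.

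\begin{maintheorem}\label{T1}
Consider the independently randomized hierarchy on $\T^d$, $d\geq1$. Suppose that $\alpha\geq0$ and the data are symmetric, or that $\alpha>\frac d4$ and the data are arbitrary. There is a constant $A=A(\alpha,d)$, equal to $2\sqrt2\cdot3^{\alpha/2}$ in the first case, with the following property. If $0<\xi<\xi'$, $T=(\xi'-\xi)/A$ and $\Gamma(0)\in\HH^\alpha_{\xi'}$, then there is an adapted solution on $[0,T]$, almost surely continuous in time, with
\begin{equation}\label{apriori}
\sum_{k\geq1}\xi^k\Big\|\sup_{0\leq t\leq T}\|\gamma^{(k)}(t)\|_{H^\alpha}\Big\|_{L^2(\Omega)}\leq\|\Gamma(0)\|_{\HH^\alpha_{\xi'}}.
\end{equation}
It is unique among adapted solutions, symmetric in the first case, which lie in $L^\infty_tL^2(\Omega)\HH^\alpha_\eta$ for some $\eta>0$.

The hierarchy is ill-posed for arbitrary data if $\alpha\leq\frac d4$, and for bosonic data if $\alpha<0$.
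\end{maintheorem}

In particular, every symmetric sequence with $\mathrm{Tr}|\gamma_0^{(k)}|\leq\mu^k$ has a solution up to any time $T<1/(2\sqrt2\mu)$, in every dimension. The next result shows that this lifespan is optimal up to a constant factor when $d\geq2$.

\begin{maintheorem}\label{T2}
Let $d\geq2$ and $\mu>0$. There is a trigonometric polynomial $\phi$ with $\|\phi\|_{L^2}^2=\mu$ such that the independently randomized hierarchy with data $|\phi\rangle\langle\phi|^{\otimes k}$ has no adapted symmetric solution in $L^\infty_{t\in[0,T]}L^2(\Omega)\HH^0_\eta$ for any $T>\pi/(2\mu)$ and $\eta>0$.
\end{maintheorem}

We turn to the dependently randomized hierarchy, with no non-resonance condition. For two of the three classes, the randomization gains nothing.

\begin{maintheorem}\label{T3}
On $\T^3$, the dependently randomized hierarchy is well-posed for arbitrary data if $\alpha>\frac32$, and for symmetric data if $\alpha>1$. For all other $\alpha$ it is ill-posed in the respective class. The same is true of the deterministic hierarchy.
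\end{maintheorem}

For bosonic data there is a gain, and it reaches below the energy regularity.

\begin{maintheorem}\label{T4}
On $\T^3$, the dependently randomized hierarchy is well-posed for bosonic data if $\alpha>\frac34$, and ill-posed for bosonic data if $\alpha\leq\frac12$. The deterministic hierarchy is ill-posed for bosonic data if $\alpha\leq1$.
\end{maintheorem}

On $\T^3$, the ranges of well-posedness are therefore as follows.
\begin{center}
\begin{tabular}{l|ccc}
 & arbitrary & symmetric & bosonic\\ \hline
deterministic & $\alpha>3/2$ & $\alpha>1$ & $\alpha>1$\\
dependent & $\alpha>3/2$ & $\alpha>1$ & $\alpha>3/4$\\
independent & $\alpha>3/4$ & $\alpha\geq0$ & $\alpha\geq0$
\end{tabular}
\end{center}
Eight of these entries are optimal. We do not decide the dependent bosonic case when $\frac12<\alpha\leq\frac34$. In Theorems \ref{T3} and \ref{T4}, the only uniqueness asserted is that of the continuous extension of the solution map.

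\subsection{Previously known results}
The spaces $\HH^\alpha_\xi$ and the construction of solutions by truncation are due to T. Chen and Pavlovi\'c \cite{CP1,CP4}. Deterministic local theory for $\alpha>\frac d2$ is found in \cite{CP1,CL}, and for symmetric data on $\T^3$ with $\alpha>1$ in \cite{GSS,HS}. The positive statements of Theorem \ref{T3} are essentially contained in these works, and we include short proofs. For arbitrary data, the existence statement of Theorem \ref{T1} sharpens that of \cite{So} by the same iteration. The quantum de Finetti method \cite{CHPS,So2} reaches $\alpha=1$, but it requires positivity and trace-class bounds, which are not assumed here.

The cancellation behind Theorem \ref{T1} is a form of Wick ordering \cite{B96}. A related renormalization of one-particle densities is studied by Hadama and Rout \cite{HR}. Our forest expansion is a version of the board game of \cite{KM}. The counterexamples for $\alpha\leq1$ are modeled on the failure of the endpoint spacetime estimate in \cite{GSS,HS}. Lattice points on circles and incidence geometry have been used for Strichartz estimates in \cite{B93,BD,HK}.

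\subsection{Ideas and techniques used in the proofs}
In the independent case, the restriction $\alpha>\frac d4$ comes only from partial traces in the collision operator, and these cancel on symmetric matrices.

In the dependent case, the $L^2(\Omega)$ norm splits orthogonally into \emph{sectors}, indexed by the set of frequencies which occur an odd number of times. Data with frequencies in a fixed finite set meet a bounded number of sectors, however large their order. Tensor powers therefore defeat the randomization, and this gives Theorem \ref{T3}.

For Theorem \ref{T4}, we use the fact that within a sector all but a fixed set of frequencies come in pairs. Bosonic symmetry then allows us to dominate the data by a superposition of products of functions in $\ell^{4/3}(\Z^3)$. The weights in this superposition are square summable when $\alpha>\frac34$. We estimate the products by a resonant quadrilinear inequality in $\ell^{4/3}$. Pairs which involve the leading frequency of a Duhamel tree need a separate argument.

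\subsection{Organization of the paper}
Section \ref{notation} fixes notation. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{independent}, and Theorems \ref{T3} and \ref{T4} in Section \ref{dependent}.

\section{Notation}\label{notation}

Tori have total measure one, $\jb n=(1+|n|^2)^{1/2}$, and $e_1,e_2,\ldots$ are the unit vectors of $\Z^d$. We identify a density matrix of order $k$ with its Fourier coefficients $\gamma(p;q)$, where $p,q\in(\Z^d)^k$. Thus
\[
\|\gamma\|_{H^\alpha}^2=\sum_{p,q}|\gamma(p;q)|^2\prod_{i=1}^k\jb{p_i}^{2\alpha}\jb{q_i}^{2\alpha}.
\]
The pair $(p_i;q_i)$ is called the $i$-th particle. The matrix of order one with the single coefficient $1$ at $(a;b)$ is written $|a\rangle\langle b|$. The free evolution $\U(t)$ multiplies by $e^{-it(|p|^2-|q|^2)}$. The projection $\Pi_R$ keeps the coefficients whose frequencies all have length at most $R$, and $\Pi_\infty$ is the identity.

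Let $h_n(\omega)$, $n\in\Z^d$, be independent uniform signs, and let $p^{j\to a}$ denote $p$ with $p_j$ replaced by $a$. Then $[B^{(k+1)}]^\omega=\sum_{j=1}^k\big([B^+_{j,k+1}]^\omega-[B^-_{j,k+1}]^\omega\big)$, where
\begin{equation}\label{B}
\begin{aligned}
{}[B^+_{j,k+1}]^\omega\gamma\,(p;q)&=\sum_{a+b-c=p_j}h_{p_j}h_ah_bh_c\,\gamma(p^{j\to a},b;q,c),\\
[B^-_{j,k+1}]^\omega\gamma\,(p;q)&=\sum_{a+b-c=q_j}h_{q_j}h_ah_bh_c\,\gamma(p,c;q^{j\to a},b).
\end{aligned}
\end{equation}
(The displayed definition of $[B^-]^\omega$ in \cite{So} omits the primes in two of the signs. Formula \eqref{B} is the one used in the expansions there.) The operator $[B^{(k+1)}]^\omega$ preserves the three symmetry classes.

A solution of \eqref{GP} is a sequence satisfying, for all $k$ and $t$,
\begin{equation}\label{mild}
\gamma^{(k)}(t)=\U(t)\gamma_0^{(k)}-i\lim_{R\to\infty}\int_0^t\U(t-s)[B^{(k+1)}]^{\omega_{k+1}}\Pi_R\gamma^{(k+1)}(s)\,ds
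\end{equation}
in $L^2(\Omega)H^\alpha$. For $R\leq\infty$, define the Duhamel operators from order $k+j$ to order $k$ by $D_{k,0}=\U$ and
\[
D^R_{k,j}(t)=-i\int_0^t\U(t-s)[B^{(k+1)}]^{\omega_{k+1}}\Pi_RD_{k+1,j-1}(s)\,ds,\qquad D_{k,j}=D_{k,j}^\infty.
\]
For finite data, the solution referred to in the introduction is
\begin{equation}\label{series}
\gamma^{(k)}(t)=\sum_{j\geq0}D_{k,j}(t)\gamma_0^{(k+j)}.
\end{equation}
Constants $C$ may depend on $\alpha$, $d$ and fixed small parameters, but never on $k$, $j$ or $R$.

\section{The independently randomized Gross-Pitaevskii hierarchy}\label{independent}

\subsection{The collision estimate}

\begin{proposition}\label{collision}
In both cases of Theorem \ref{T1}, every finite $\gamma$ of order $k+1$ in the class satisfies $\|[B^{(k+1)}]^\omega\gamma\|_{L^2(\Omega)H^\alpha}\leq Ak\|\gamma\|_{H^\alpha}$.
\end{proposition}

\begin{proof}
Put $\epsilon=1-\one_{b=c}-\one_{a=c}$, and insert $1=\epsilon+\one_{b=c}+\one_{a=c}$ into both sums in \eqref{B}. When $b=c$ or $a=c$, the product of the four signs is $1$. The terms with $\one_{b=c}$ both equal $\sum_c\gamma(p,c;q,c)$, and they cancel. The terms with $\one_{a=c}$ are
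\[
\sum_c\gamma(p^{j\to c},p_j;q,c)\qquad\text{and}\qquad\sum_c\gamma(p,c;q^{j\to c},q_j).
\]
Exchanging particles $j$ and $k+1$ turns one into the other, so they cancel if $\gamma$ is symmetric. In general, each has norm at most $(\sum_c\jb c^{-4\alpha})^{1/2}\|\gamma\|_{H^\alpha}$ by Cauchy-Schwarz, and the constant is finite when $\alpha>\frac d4$.

It remains to treat the terms with $\epsilon$. Fix $n=a+b-c$. We have $|\epsilon|\leq1$, and $\epsilon\neq0$ only if $a,b,c$ are distinct or $a=b$. In the first case, the Walsh function $h_ah_bh_c$ determines $\{a,b,c\}$, hence $2c=a+b+c-n$, hence $\{a,b\}$. In the second case it equals $h_c$, which determines $a=b=(n+c)/2$. So each Walsh function comes from at most two triples, and for any $F$,
\[
\E\Big|\sum_{a+b-c=n}\epsilon\,h_nh_ah_bh_c\,F(a,b,c)\Big|^2\leq2\sum_{a+b-c=n}|F(a,b,c)|^2.
\]
Since $\jb n\leq\sqrt3\jb a\jb b\jb c$ and $\alpha\geq0$, each of the $2k$ terms with $\epsilon$ has norm at most $\sqrt2\cdot3^{\alpha/2}\|\gamma\|_{H^\alpha}$.
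\end{proof}

By density and Fubini's theorem, $[B^{(k+1)}]^{\omega_{k+1}}$ extends, with norm at most $Ak$, to the elements of $L^2(\Omega)H^\alpha$ in the class which do not depend on $\omega_{k+1}$. For adapted solutions we can therefore take $R=\infty$ inside the integral in \eqref{mild}.

\subsection{Proof of Theorem \ref{T1}}
\emph{Existence.} By induction on $j$, the term $D_{k,j}(t)\gamma$ depends only on $\omega_{k+1},\ldots,\omega_{k+j}$, is almost surely continuous, and satisfies
\[
\Big\|\sup_{t\leq T}\|D_{k,j}(t)\gamma\|_{H^\alpha}\Big\|_{L^2(\Omega)}\leq\binom{k+j-1}{j}(AT)^j\|\gamma\|_{H^\alpha}.
\]
Moreover,
\[
\sum_{\substack{k+j=K\\k\geq1}}\xi^k\binom{K-1}{j}(AT)^j=\xi(\xi+AT)^{K-1}\leq(\xi')^K.
\]
Hence \eqref{series} converges absolutely in the norm on the left of \eqref{apriori}, and \eqref{apriori} holds. The sum is adapted and continuous. It solves \eqref{mild} by Proposition \ref{collision}.

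\emph{Uniqueness.} Let $u_k(t)$ be the $L^2(\Omega)H^\alpha$ norm of the $k$-th component of the difference of two solutions. Then $u_k\leq M\eta^{-k}$ for some $M$, and $u_k(t)\leq Ak\int_0^tu_{k+1}$. Iteration gives $u_k(t)\leq M\binom{k+j-1}{j}(At)^j\eta^{-k-j}$, which tends to zero as $j\to\infty$ if $At<\eta$. We repeat this on consecutive intervals.

\emph{Ill-posedness.} We take data whose only nonzero component is $\gamma=\gamma_0^{(2)}$.

For $\alpha\leq\frac d4$, let $\gamma(c,0;0,c)=f(c)$, where $f\geq0$ is finitely supported and $f(0)=0$, and let the other coefficients vanish. Then $\gamma^{(1)}(t)(0;0)=-it\sum f(c)$ for every choice of signs, while $\|\gamma\|_{H^\alpha}=\|\jb c^{2\alpha}f\|_{\ell^2}$. The ratio is unbounded because $\sum\jb c^{-4\alpha}=\infty$.

For $\alpha<0$, take $n\neq0$, and let $\gamma$ equal $1$ at $(n,n;n,0)$ and $(n,n;0,n)$ and vanish elsewhere. This matrix is bosonic. At $(n;0)$, the operator $[B^+_{1,2}]^\omega$ contributes $1$ and $[B^-_{1,2}]^\omega$ contributes $2$, with no oscillation in time. So $\|\gamma^{(1)}(t)\|_{H^\alpha}\geq t\jb n^\alpha$, while $\|\gamma\|_{H^\alpha}=\sqrt2\jb n^{3\alpha}$. Let $|n|\to\infty$. \qed

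\subsection{Proof of Theorem \ref{T2}}
Let $Q=\{0,e_1,e_2,e_1+e_2\}$ and $\chi=\prod_{n\in Q}h_n$. The operator $B_Q=\E\big(\chi[B]^\omega\big)$ keeps the terms of \eqref{B} whose four frequencies form the square $Q$. These terms are resonant, so $B_Q$ commutes with $\U$.

Consider the system $i\dot u_n=2u_au_b\overline{u_c}$ for $n\in Q$, where $a,b$ are the neighbors of $n$ in $Q$ and $c$ is opposite to $n$. It has the solution $u_0=u_{e_1+e_2}=v$, $u_{e_1}=u_{e_2}=e^{i\pi/4}w$, where
\[
\dot v=2w^2v,\qquad\dot w=-2v^2w,\qquad v(0)=w(0)=\tfrac12\sqrt\mu.
\]
Thus $v^2=\frac\mu4(1+\tanh\mu t)$. Let $\phi$ have Fourier coefficients $u_n(0)$ on $Q$ and zero elsewhere. Since $\partial_t|u\rangle\langle u|^{\otimes k}=-iB_Q|u\rangle\langle u|^{\otimes(k+1)}$, the $j$-th Taylor coefficient of $v^2$ is
\[
a_j=\frac{(-i)^j}{j!}\big(B_Q^j\gamma_0^{(j+1)}\big)(0;0).
\]

Suppose that a solution exists, and put $\sigma_j^{(k)}=\E\big(\chi(\omega_{k+1})\cdots\chi(\omega_{k+j})\gamma^{(k)}\big)$. By adaptedness, $(\sigma_0^{(k)})_k$ solves the hierarchy with collision operator $\E[B]^\omega$. By the proof of Proposition \ref{collision}, this operator acts on symmetric matrices by
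\[
\gamma\mapsto-\sum_i\big(\gamma(p,p_i;q,p_i)-\gamma(p,q_i;q,q_i)\big).
\]
It annihilates $\U(t)\gamma_0^{(k+1)}$, because the four numbers $|u_n(0)|$ are equal. The uniqueness argument above gives $\sigma_0^{(k)}(t)=\U(t)\gamma_0^{(k)}$. For $j\geq1$, adaptedness gives
\[
\sigma_j^{(k)}(t)=-i\int_0^t\U(t-s)B_Q\sigma_{j-1}^{(k+1)}(s)\,ds.
\]
Hence $\sigma_j^{(1)}(t)(0;0)=a_jt^j$. By Bessel's inequality, $\E|\gamma^{(1)}(t)(0;0)|^2\geq\sum_j|a_j|^2t^{2j}$. This is infinite for $t>\pi/(2\mu)$, which is the radius of convergence of $\tanh\mu t$. \qed

\section{The dependently randomized Gross-Pitaevskii hierarchy}\label{dependent}

In this section $d=3$ and $K=k+j$. The symbols $B^{(k+1)}$, $B^\pm_{i,k+1}$ and $D^R_{k,j}$ now denote the \emph{deterministic} operators.

\subsection{Reduction to sectors}
The \emph{sector} of a tuple of frequencies is the set $S$ of those which occur in it an odd number of times. Write $\gamma=\sum_S\gamma_S$ accordingly. This decomposition preserves the symmetry classes.

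Let $J^\omega$ be multiplication by $\prod_ih_{p_i}h_{q_i}$. Then $[B^{(k+1)}]^\omega=J^\omega B^{(k+1)}J^\omega$, so the random Duhamel operators are $J^\omega D^R_{k,j}J^\omega$. Since $J^\omega\gamma_S=(\prod_{n\in S}h_n)\gamma_S$, we obtain, for $D=D^R_{k,j}(t)$,
\begin{equation}\label{sectors}
\E\|J^\omega DJ^\omega\gamma\|_{H^\alpha}^2=\sum_S\|D\gamma_S\|_{H^\alpha}^2,\qquad\|J^\omega DJ^\omega\gamma_S\|_{H^\alpha}=\|D\gamma_S\|_{H^\alpha}.
\end{equation}

\begin{lemma}\label{criterion}
Suppose that there are $C,\theta>0$ such that
\begin{equation}\label{goal}
\|D^R_{k,j}(t)\gamma\|_{H^\alpha}\leq C^Kt^{\theta j}\|\gamma\|_{H^\alpha}\qquad(k,j\geq1,\ 0\leq t\leq1,\ R\leq\infty)
\end{equation}
for all finite $\gamma$ in the class which are supported in one sector. Then the dependently randomized hierarchy is well-posed in this class. If \eqref{goal} holds without the restriction to one sector, then so is the deterministic hierarchy.
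\end{lemma}

\begin{proof}
Take $C\geq1$, and choose $\xi$ and $T\leq1$ with $C\xi<\xi'$ and $CT^\theta<\xi'$. By \eqref{sectors}, the solution \eqref{series} is bounded in $C([0,T];L^2(\Omega)\HH^\alpha_\xi)$ by
\[
\sum_{k,j}(C\xi/\xi')^k(CT^\theta/\xi')^j\,\|\Gamma(0)\|_{\HH^\alpha_{\xi'}}.
\]
So the solution map extends by density. The integral term in \eqref{mild} is a linear function of the data which, by \eqref{goal}, is bounded uniformly in $R$. For finite data, it equals $\gamma^{(k)}(t)-\U(t)\gamma_0^{(k)}$ once $R$ is large. Hence \eqref{mild} holds for all data. The deterministic case is identical.
\end{proof}

\begin{lemma}\label{power}
Suppose that for all $t,L>0$ there is a finite set $E\subset\Z^3$ with the following property. For all large $k$, some nonzero $\gamma$ of order $2k$ in the class, with frequencies in $E$, satisfies $\|D_{k,k}(t)\gamma\|_{H^\alpha}\geq L^k\|\gamma\|_{H^\alpha}$. Then the dependently randomized and the deterministic hierarchies are ill-posed in this class.
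\end{lemma}

\begin{proof}
There are at most $2^{|E|}$ sectors, so some nonzero $\gamma_S$ satisfies $\|D_{k,k}(t)\gamma_S\|_{H^\alpha}\geq2^{-|E|}L^k\|\gamma_S\|_{H^\alpha}$. Take $\gamma_S$ as the only component of the data. By \eqref{sectors}, for every $\omega$,
\[
\|\Gamma(t)\|_{\HH^\alpha_\xi}\geq2^{-|E|}\big(L\xi/(\xi')^2\big)^k\|\Gamma(0)\|_{\HH^\alpha_{\xi'}}.
\]
Choose $L>(\xi')^2/\xi$ and let $k\to\infty$.
\end{proof}

\subsection{The ill-posedness statements}
Let $n=Ne_1$, with $N$ large, and let $n'=e_1+e_2$. A collision which sends $\{a,b\}=\{0,n+c\}$ and $c$ to $n$ at time $s$ carries the phase $e^{-2is\,n\cdot c}$.

\medskip\noindent\textbf{Arbitrary data, $\alpha\leq\frac32$.}
Let $F_M\geq0$ be the Fej\'er kernel on $\T^3$ with $F_M(0)=M^3$, and put $\varphi=\sum_{i=1}^J2^{-3i}F_{2^i}$. Then $\varphi(0)=J$, and $0\leq\widehat\varphi(c)\lesssim\jb c^{-3}\one_{|c|_\infty<2^J}$. Hence $\|\varphi\|_{H^\alpha}\lesssim\sqrt J$. Put $\tau_l=t(1-l/k)$ and
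\[
\gamma=|0\rangle\langle0|^{\otimes k}\otimes\rho_1\otimes\cdots\otimes\rho_k,\qquad\rho_l=\sum_c\widehat\varphi(c)e^{2i\tau_ln\cdot c}\,|n+c\rangle\langle c|.
\]
Fix $N$ so large that $\|\rho_l\|_{H^\alpha}\leq2\jb n^\alpha\|\varphi\|_{H^\alpha}$.

Each collision removes the last particle and changes at most one remaining frequency. To reach $(n,\ldots,n;0,\ldots,0)$, each of $p_1,\ldots,p_k$ has to be changed. So the $k$ collisions must be $B^+_{i,k+l}$, with $i$ running through $1,\ldots,k$ in some order. The corresponding coefficient of $D_{k,k}(t)\gamma$ therefore has modulus
\[
k!\int_{t>t_1>\cdots>t_k>0}\prod_{l=1}^k\varphi\big(2(\tau_l-t_l)n\big)\,dt_1\cdots dt_k\geq k!\Big(\frac tk\Big)^k\Big(\frac J2\Big)^k\geq\Big(\frac{tJ}{2e}\Big)^k
\]
for large $k$. Here we used $\varphi\geq0$ to restrict to $\tau_l<t_l<\tau_l+t/k$. Lemma \ref{power} applies with $L\gtrsim t\sqrt J$.

\medskip
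For the other two classes, let $\varrho$ be a finite matrix of order one. Let $\varrho(t)$ be the solution of $i\partial_t\varrho+(\Delta_x-\Delta_{x'})\varrho=B^{(2)}(\varrho\otimes\varrho)$, taken as a formal power series in the datum $\varrho$. Its tensor powers solve the hierarchy, so that, degree by degree,
\begin{equation}\label{factor}
\varrho(t)^{\otimes k}=\sum_{j\geq0}D_{k,j}(t)\varrho^{\otimes(k+j)}.
\end{equation}
We also use that $D_{k,j}$ preserves the total momentum $\sum p_i-\sum q_i$. Below, $f\geq0$ is finitely supported in $P=\{c\in\Z^3:c_1=0,\ c_3\neq0\}$. Note that $n\cdot c=0$ on $P$, and that $\sum_P\jb c^{-2s}=\infty$ for $s\leq1$.

\medskip\noindent\textbf{Symmetric data, $\alpha\leq1$.}
Let $\sigma=\jb{n'}^{-\alpha}|0\rangle\langle n'|$ and $\rho=\sum_cf(c)|n+c\rangle\langle c|$, and put $\varrho=\sigma+\rho/\|\rho\|_{H^\alpha}$. A term of $\varrho(t)$ of degree $i$ in $\sigma$ and $l$ in $\rho$ has momentum $ln-in'$. So only $i=l=1$ contributes at $(n;n')$, and the contribution comes from $B^+_{1,2}(\sigma\otimes\rho)$. Thus
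\[
|\varrho(t)(n;n')|=t\jb{n'}^{-\alpha}\|\rho\|_{H^\alpha}^{-1}\sum f(c).
\]
By \eqref{factor} and $\|\varrho\|_{H^\alpha}\leq2$, the matrices $\gamma=\varrho^{\otimes2k}$ satisfy the hypothesis of Lemma \ref{power} with $L=\frac t4\jb n^\alpha\|\rho\|_{H^\alpha}^{-1}\sum f(c)$. As $N\to\infty$, this tends to $\frac t4\|f\|_{\ell^1}/\|\jb c^\alpha f\|_{\ell^2}$, which is unbounded in $f$.

\medskip\noindent\textbf{Bosonic data.}
For $c\in P$, take $\varrho=\big(z_1|0\rangle+z_2|n+c\rangle\big)\big(z_3\langle n'|+z_4\langle c|\big)$. The vectors $n,n',c$ are linearly independent. So momentum conservation allows only the monomial $z_1z_2z_3z_4$ in $\varrho(t)(n;n')$. Its coefficient is $\kappa=-2it\,e^{-it(|n|^2-|n'|^2)}$, which does not depend on $c$.

Let $\gamma_{c,k}$ be the coefficient of $(z_1z_2z_3z_4)^k$ in $\varrho^{\otimes2k}$. It is bosonic, and by \eqref{factor},
\[
D_{k,k}(t)\gamma_{c,k}\,(n,\ldots,n;n',\ldots,n')=\kappa^k.
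\]
The matrices $\gamma_{c,k}$ have disjoint supports and norms $\binom{2k}k(\jb{n+c}\jb{n'}\jb c)^{k\alpha}$. For $\gamma=\sum f(c)\gamma_{c,k}$ we get
\[
\liminf_{N\to\infty}\frac{\|D_{k,k}(t)\gamma\|_{H^\alpha}}{\|\gamma\|_{H^\alpha}}\geq\binom{2k}k^{-1}(2t)^k\frac{\|f\|_{\ell^1}}{\|\jb c^{k\alpha}f\|_{\ell^2}},
\]
which is unbounded in $f$ when $k\alpha\leq1$. The choice $k=1$ shows that the deterministic hierarchy is ill-posed for $\alpha\leq1$. When $k=2$, the matrix $\gamma$ lies in the sector $S=\emptyset$. By \eqref{sectors}, the randomized hierarchy is then ill-posed for $\alpha\leq\frac12$.

\subsection{The forest expansion and the proof of Theorem \ref{T3}}
A \emph{forest} consists of $2k$ ternary trees, one for each of $p_1,\ldots,q_k$, with $j$ vertices in total. Each vertex has an upper edge $n$ and three ordered lower edges $a,b,c$. The top edge of a tree is its \emph{root}, and an edge with no vertex below it is a \emph{leaf}. There are $2K$ leaves. The roots $p_i$ have sign $+$, and the roots $q_i$ have sign $-$. At each vertex, $a$ and $b$ have the sign of $n$, and $c$ has the opposite sign.

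An assignment $\bn\in(\Z^3)^{2K}$ of frequencies to the leaves determines frequencies on all edges, by the rule $n=a+b-c$. Let $\bp=\bp(\bn)$ be the tuple of root frequencies. Let $\Phi(\bn)\in\Z^j$ have components $\Phi_v=\pm(|n|^2-|a|^2-|b|^2+|c|^2)$, where $\pm$ is the sign of the upper edge of $v$.

\begin{lemma}\label{forest}
Let $\gamma$ be finite and symmetric, $j\geq1$ and $t\leq1$. Then $|D^R_{k,j}(t)\gamma|(\bp)$ is bounded by a sum of at most $C^K$ expressions
\begin{equation}\label{term}
\sum_{\bn:\,\bp(\bn)=\bp}|I(\Phi(\bn))|\,|\gamma(\bn)|.
\end{equation}
Each comes from a forest whose leaves are identified with the variables of $\gamma$. For $1<r\leq2$, the functions $I$ satisfy $\|I\|_{\ell^r(\Z^j)}\leq C_r^jt^{\theta_rj}$ with $\theta_r>0$.
\end{lemma}

\begin{proof}
Expand $D_{k+1,j-1}(s)\gamma$ by \eqref{B}. The terms correspond to forests, together with an ordering of the collision times $t_v$ in which every vertex is earlier than its parent. The vertex $v$ carries the phase $e^{it_v\Phi_v}$.

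The forest determines how the leaves are paired into particles. Indeed, one follows the $a$-edges down from the two roots $p_i,q_i$, or from the edges $b,c$ of a vertex. The ordering affects only the numbering of these particles, which is irrelevant since $\gamma$ is symmetric. The orderings of one forest thus combine into a single integral, over the region where $0<t_v<s$ and $t_v<t_{\mathrm{parent}(v)}$.

We now add the last collision, at time $s$, in one of $2k$ ways. We take absolute values and drop $\Pi_R$. This gives \eqref{term} with $I(m)=\int_\Sigma e^{i\sum m_vt_v}\prod dt_v$, where $\Sigma\subset[0,t]^j$ is defined by at most $j$ inequalities $t_v<t_{v'}$. A forest is determined by listing, in depth-first order, which edges are leaves. So there are at most $C^K$ terms.

As a function on $\T^j$, the indicator $\one_\Sigma$ is a product of at most $2j$ indicators of arcs, each evaluated at some $t_v$ or $t_{v'}-t_v$. On the Fourier side, each factor acts along parallel lines as a combination of the identity and two modulated discrete Hilbert transforms. By the theorem of M. Riesz, $\|I\|_{\ell^{r_0}}\leq C_{r_0}^j$ for every $r_0>1$. We interpolate this, for some $r_0<r$, with $\|I\|_{\ell^\infty}\leq t^j$.
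\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
It remains to verify \eqref{goal}. Put $w=\jb n^\alpha(\jb a\jb b\jb c)^{-\alpha}$.

If $\alpha>\frac32$, then $\sup_n\sum_{a+b-c=n}w^2<\infty$. By Cauchy-Schwarz, $B^{(k+1)}$ has norm at most $Ck$ in $H^\alpha$, and \eqref{goal} follows with $\theta=1$.

If $\alpha>1$, we use the multiplier bound of Gressman, Sohinger and Staffilani \cite{GSS}:
\[
\sup_{n\in\Z^3,\ m\in\Z}\ \sum_{\substack{a+b-c=n\\|a|^2+|b|^2-|c|^2=m}}w^2<\infty.
\]
The product $\prod_vw_v$ over the vertices of a forest is the $H^\alpha$ weight of $\bp$ divided by that of $\bn$. For fixed $\bp$ and $\Phi$, summing from the leaves upward gives $\sum_\bn\prod_vw_v^2\leq C^j$. By Cauchy-Schwarz, \eqref{term} has $H^\alpha$ norm at most $C^j\|I\|_{\ell^2}\|\gamma\|_{H^\alpha}$.
\end{proof}

\subsection{Resonant estimates in $\ell^{4/3}$}
Fix $0<\delta<\frac16$, and put $\|f\|_Y=\|\jb n^\delta f\|_{\ell^{4/3}(\Z^3)}$. Note that $\|f\|_{\ell^2}\leq\|f\|_Y$. All functions in this subsection are nonnegative.

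We use the Strichartz estimate of Bourgain and Demeter \cite[Theorem 2.4]{BD}: if $\widehat u$ is supported in a cube of side $N$, then
\begin{equation}\label{BD}
\|e^{it\Delta}u\|_{L^{10/3}(\T\times\T^3)}\lesssim_\varepsilon N^\varepsilon\|u\|_{L^2}.
\end{equation}
By Galilean invariance, the position of the cube does not matter. We also need the following standard fact.

\begin{lemma}\label{lattice}
Within any cube of side $N\geq1$, a circle in $\mathbb{R}^3$ contains $O_\varepsilon(N^\varepsilon)$ lattice points, and a sphere contains $O_\varepsilon(N^{1+\varepsilon})$.
\end{lemma}

\begin{proof}
We may assume that $0,u,v$ are three of the lattice points on the circle. Put $\nu=u\times v$. The center $z$ satisfies $|z|\lesssim N^{O(1)}$ and $\lambda z\in\Z^3$, where $\lambda=2|\nu|^2$. A lattice point $x$ on the circle is determined by the integers $X_1=\lambda(x-z)\cdot(\nu\times u)$ and $X_2=\lambda(x-z)\cdot u$. They satisfy
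\[
X_1^2+|\nu|^2X_2^2=|u|^2|\nu|^2|\lambda z|^2\lesssim N^{O(1)}.
\]
In an imaginary quadratic field, the number of integers of a given norm is at most six times the number of divisors of that norm. So the divisor bound applies. For spheres, slice by coordinate planes.
\end{proof}

For $m\in\Z$, let $\Q_m(f_1,f_2,f_3,f_4)=\sum\prod_if_i(n_i)$, where the sum is over
\[
n_1+n_2=n_3+n_4,\qquad|n_1|^2+|n_2|^2-|n_3|^2-|n_4|^2=m.
\]

\begin{proposition}\label{quad}
Let $\{i,i',l,l'\}=\{1,2,3,4\}$, and let $(r,r')$ be $(\frac43,4)$ or $(2,2)$. Then, uniformly in $m$,
\[
\Q_m(f_1,f_2,f_3,f_4)\leq C\|f_i\|_{\ell^r}\|f_{i'}\|_{\ell^{r'}}\|f_l\|_Y\|f_{l'}\|_Y.
\]
\end{proposition}

\begin{proof}
First let $f_i=\one_{A_i}$, where each $A_i$ lies in some cube of side $N\geq2$. Put $\Pi=|A_1||A_2||A_3|$ and $\mu=\min(|A_1|,|A_2|,|A_3|)$. Write $\Q_m$ as a spacetime integral of four free solutions. Put the one which realizes $\mu$ in $L^\infty$, and the others in $L^3$. Then \eqref{BD} gives
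\begin{equation}\label{first}
\Q_m\lesssim N^\varepsilon\big(\Pi\,|A_4|\,\mu\big)^{1/2}.
\end{equation}

Next, fix $n_1\in A_1$. The constraint reads $-2(n_1-n_3)\cdot(n_2-n_3)=m$, so $n_3$ lies on a sphere centered at $(n_1+n_2)/2$. Different $n_2$ give spheres with different centers. By Lemma \ref{lattice}, two of them share $O(N^\varepsilon)$ points of $A_3$. Let $\mathcal I$ be the number of incidences between $A_3$ and the spheres with $n_2\in A_2$. The Cauchy-Schwarz argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} gives $\mathcal I^2\leq|A_3|(\mathcal I+CN^\varepsilon|A_2|^2)$. Hence $\mathcal I\lesssim|A_3|+N^\varepsilon|A_2||A_3|^{1/2}$, and
\begin{equation}\label{second}
\Q_m\lesssim N^\varepsilon\,\Pi\,\mu^{-1/2}.
\end{equation}
The geometric mean of \eqref{first} and \eqref{second} is $\Q_m\lesssim N^\varepsilon\Pi^{3/4}|A_4|^{1/4}$.

For general functions supported in such cubes, normalize $f_1,f_2,f_3$ in $\ell^{4/3}$ and $f_4$ in $\ell^4$. The terms with a factor below $N^{-9}$ contribute $O(1)$, and the other values fall into $O(\log N)$ dyadic levels. So $\Q_m\lesssim N^\varepsilon$. By the symmetries of the constraints, any one of the four functions may be the one in $\ell^4$. Interpolation then allows any two to be in $\ell^2$, with the other two in $\ell^{4/3}$.

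Finally, localize $f_l$ and $f_{l'}$ to dyadic shells of radii $N_l,N_{l'}$, and put $N=\max(2,N_l,N_{l'})$. Tile $\Z^3$ by cubes of side $N$. Each cube for $n_i$ interacts with $O(1)$ cubes for $n_{i'}$, and conversely. Apply the local estimate and H\"older's inequality over the cubes. The resulting factors $N^\varepsilon(N_lN_{l'})^{-\delta}$ are summable if $\varepsilon<\delta$.
\end{proof}

Consider now a tree in which the value of each $\Phi_v$ is prescribed. Cutting an edge leaves a \emph{branch} on each side. If we place functions on the other outer edges of a branch and sum over all frequencies allowed by the constraints, we obtain an \emph{output}, which is a function of the frequency of the cut edge.

\begin{lemma}\label{branch}
Let a branch have $j$ vertices. If all inputs lie in $Y$, then so does the output. If one input lies in $\ell^2$ and the others in $Y$, then the output lies in $\ell^2$. In both cases, its norm is at most $C^j$ times the product of the norms of the inputs.
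\end{lemma}

\begin{proof}
For one vertex, the second claim is Proposition \ref{quad} with $r=2$. For the first, bound the weight of the output frequency by the sum of the three input weights, and use $r=\frac43$ on the input which receives it. The general case follows by induction.
\end{proof}

We need one more estimate, for trees in which the $\ell^2$ input is repeated.

\begin{lemma}\label{repeat}
Consider a tree with $j$ vertices, prescribed $\Phi$, and two marked leaves of the same sign. Let $\|\psi\|_Y\leq C$, and put
\[
V(p,x)=\jb x^{-3/4}\sum\prod_{l\ \mathrm{unmarked}}\psi(y_l).
\]
The sum is over assignments in which the root carries $p$, both marked leaves carry $x$, and every frequency longer than $x$ occurs on an even number of leaves. Then $\|V\|_{\ell^2\to\ell^2}\leq C^j$.
\end{lemma}

\begin{proof}
Restrict to $N\leq\jb x<2N$. It suffices to bound the kernel without the factor $\jb x^{-3/4}$ by $C^jN^{1/2+3\delta/2}$, since we can then sum over dyadic $N$.

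\emph{Step 1: Fixing the high frequencies.} For $\jb n\geq2N$, let $2\beta(n)$ be the number of leaves which carry $n$, and put $\beta(n)=0$ otherwise. Write $\psi=\jb\cdot^{-\delta}\nu^{3/4}$, so that $\|\nu\|_{\ell^1}\leq C$. Put $\psi_\beta=\jb\cdot^{-\delta}(\nu+\beta/j)^{3/4}$. Then $\|\psi_\beta\|_Y\leq C$ and $\psi\leq\psi_\beta$. Moreover, $(\psi/\psi_\beta)^2\leq j\nu/\beta$ where $\beta\neq0$. Therefore
\[
\prod_l\psi(y_l)\leq\prod_n\frac{(j\nu(n))^{\beta(n)}}{\beta(n)!}\prod_l\psi_\beta(y_l).
\]
The sum of the prefactors over all $\beta$ is at most $e^{Cj}$. So we may fix $\beta$ and replace $\psi$ by $\psi_\beta$.

The frequency of every edge is a signed sum of leaf frequencies. It now lies in a fixed union $Z$ of at most $3^{2j}$ cubes of side $CjN$. By Lemma \ref{lattice}, any sphere contains at most $C^jN^{1+\delta}$ points of $Z$. We keep the restriction to $Z$, and drop the other conditions on multiplicities.

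\emph{Step 2: Cutting the tree.} At some vertex, the path between the marked leaves uses the edges $\{a,b\}$ or the edges $\{c,n\}$. Otherwise it would preserve signs on both ascents, and at its top vertex it would use $c$ and one of $a,b$. The marked leaves would then have opposite signs.

Remove such a vertex. Let $n_1,n_2$ be the frequencies of its two edges on the path, numbered so that the branch at $n_2$ does not contain the root. Let $n_3,n_4$ be the other two frequencies. Test the kernel against $f(x)$ and $g(p)$, both of norm one in $\ell^2$. The four branches have outputs $U_1(n_1,x)$, $U_2(n_2,x)$, $F_3(n_3)$ and $F_4(n_4)$.

By Lemma \ref{branch}, the matrix $U_2$ has norm at most $C^j$ on $\ell^2$. Placing the point mass at $x$ in $Y$, we also get $\|U_1(\cdot,x)\|_{\ell^2}\leq C^jN^\delta$. Finally, one of $F_3,F_4$ is bounded by $C^j$ in $Y$, and the other in $\ell^2$.

The tested kernel is at most $\sum_{n_1}\sum_{n_2\in Z}F(n_1,n_2)W(n_1,n_2)$. Here
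\[
F(n_1,n_2)=\sum_xf(x)U_1(n_1,x)U_2(n_2,x),
\]
and $W$ is the sum of $F_3(n_3)F_4(n_4)$ subject to the constraints at the removed vertex. Using the bound on $U_2$ for each fixed $n_1$, we find $\|F\|_{\ell^2}\leq C^jN^\delta$.

The function $W$ depends only on $n_1+n_2$ and $|n_1|^2+|n_2|^2$. When these are given, $n_2$ lies on a sphere. Hence, by Proposition \ref{quad},
\[
\sum_{n_1}\sum_{n_2\in Z}W^2\leq C^jN^{1+\delta}\,\Q_0(F_3,F_4,F_3,F_4)\leq C^jN^{1+\delta}.
\]
The Cauchy-Schwarz inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
The ill-posedness statements were proved above. Let $\alpha>\frac34$, and choose $\delta<\frac16$ such that $s=\frac34+3\delta<\alpha$. We prove \eqref{goal} for finite bosonic $\gamma$ supported in a sector $S$. Then $|S|\leq2K$. By Lemma \ref{forest}, it suffices to estimate one term \eqref{term}.

\medskip\noindent\textbf{Step 1: Symmetrization and leading leaves.}
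The function $|\gamma(\bn)|\prod_l\jb{n_l}^\alpha$ has at most $\binom{2K}K$ distinct images under permutations of all $2K$ variables. Let $G$ be the square root of the sum of their squares. Then $G$ dominates this function, is invariant under all permutations, and is supported in the sector $S$. Also $\|G\|_{\ell^2}\leq2^K\|\gamma\|_{H^\alpha}$. We normalize $\|G\|_{\ell^2}=1$, and test \eqref{term}, multiplied by the $H^\alpha$ weight of $\bp$, against $g(\bp)\geq0$ with $\|g\|_{\ell^2}=1$.

Fix a total order $\prec$ on $\Z^3$ which refines the order by length. The \emph{net multiplicity} of a frequency in a tree is the sum of the signs of the leaves which carry it. The net multiplicities in a tree add up to $\pm1$. In the $i$-th tree, let $x_i$ be the $\prec$-largest frequency with nonzero net multiplicity, and call the first leaf which carries it the \emph{leading leaf}. If the tree has $j_i$ vertices and root frequency $p_i$, now with $1\leq i\leq2k$, then $\jb{p_i}\leq(2j_i+1)\jb{x_i}$.

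At the cost of a factor $4^K$, we fix the positions of the leading leaves. Write $\bn=(\bx,\by)$, where $\by$ lists the other $2j$ leaves. Define
\[
\A_m(\sigma)=\sum_{\Phi(\bx,\by)=m}g(\bp)\,G(\bx,\by)\prod_l\jb{y_l}^{-\sigma},
\]
the sum being over assignments whose leading leaves are in these positions. Since $\prod_i(2j_i+1)^\alpha\leq C^K$, we have to estimate $\sum_m|I(m)|\A_m(\alpha)$.

For fixed $\by$, the map $\bx\mapsto\bp$ is a bijection, and $\sum_y\jb y^{-4}<\infty$. So Cauchy-Schwarz gives $\sum_m\A_m(2)\leq C^K$. We will prove that
\begin{equation}\label{key}
\sup_m\A_m(s)\leq C^K.
\end{equation}
Granting this, choose $0<\vartheta\leq\frac12$ with $(1-\vartheta)s+2\vartheta\leq\alpha$. By H\"older's inequality, $\A_m(\alpha)\leq\A_m(s)^{1-\vartheta}\A_m(2)^\vartheta$. Hence $\|\A_m(\alpha)\|_{\ell^{1/\vartheta}_m}\leq C^K$. Together with Lemma \ref{forest} for $r=1/(1-\vartheta)$, this gives \eqref{goal}. It remains to prove \eqref{key}.

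\medskip\noindent\textbf{Step 2: Summation over the pairs.}
Let $\mu(n)$ be the multiplicity of $n$ in $\by$, and let $\beta=\lfloor\mu/2\rfloor$. In the sector $S$, the parity of $\mu$ is determined by $\bx$. So $\bx$ and $\beta$ determine $\by$ up to permutation.

Let $G_\beta(\bx)^2$ be the sum of $G(\bx,\by)^2$ over all $\by$ with the given $\beta$. Then $\sum_\beta\|G_\beta\|_{\ell^2}^2=1$. The symmetry of $G$ and the inequality $K^{2j}/(2j)!\leq e^K$ give, in the sector $S$,
\begin{equation}\label{major}
G(\bx,\by)=G_\beta(\bx)\Big(\frac{\prod_n\mu(n)!}{(2j)!}\Big)^{1/2}\leq e^{K/2}G_\beta(\bx)\prod_l\Big(\frac{\mu(y_l)}K\Big)^{1/2}.
\end{equation}

Call the leaf $l$ a \emph{copy} if $\mu(y_l)=1$ and $y_l\notin S$. The frequency of a copy must occur in $\bx$. Put
\[
w(n)=\jb n^{-3-4\delta},\qquad\nu=w+\frac{3\beta+\one_S}K.
\]
Then $\|\nu\|_{\ell^1}\leq C$ and $\jb n^{-s}=w(n)^{1/4}\jb n^{-2\delta}$.

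At a frequency $n$ of $\by$ which does not belong to a copy, we have $\mu/K\leq\nu$. Therefore $w^{1/4}(\mu/K)^{1/2}\leq(w/\nu)^{1/4}\nu^{3/4}$ there. We also have $w/\nu\leq\min(1,Kw/\beta)$, and $n$ occurs at least $2\beta(n)$ times. So the product of the factors $(w/\nu)^{1/4}$ over all leaves which are not copies is at most $\lambda_\beta$, where
\[
\lambda_\beta^2=\prod_n\frac{(Kw(n))^{\beta(n)}}{\beta(n)!},\qquad\sum_\beta\lambda_\beta^2\leq e^{K\|w\|_{\ell^1}}.
\]
By \eqref{major} and Cauchy-Schwarz in $\beta$, it suffices to show, for each fixed $\beta$, that
\begin{equation}\label{fixed}
\sum g(\bp)\,G_\beta(\bx)\prod_l\jb{y_l}^{-2\delta}\prod_{l\ \mathrm{not\ a\ copy}}\nu(y_l)^{3/4}\prod_{l\ \mathrm{a\ copy}}\frac{w(y_l)^{1/4}}{K^{1/2}}\leq C^K\|G_\beta\|_{\ell^2}.
\end{equation}
The sum is over those assignments in $\A_m$ which lie in the sector $S$ and have the given $\beta$.

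\medskip\noindent\textbf{Step 3: Coloring the trees.}
Fix such an assignment, and let $l$ be a copy in the $i$-th tree.

If $y_l=x_i$, we call $l$ a \emph{self-copy}. Then $x_i$ occurs on exactly two leaves of this tree. They have the same sign, since the net multiplicity of $x_i$ is nonzero. Every longer frequency has net multiplicity zero, and so occurs in the tree an even number of times. This is the situation of Lemma \ref{repeat}.

If $y_l\neq x_i$, choose $i'$ with $x_{i'}=y_l$, and draw an arrow $i'\to i$. The frequency $y_l$ occurs exactly once in the $i$-th tree, so $x_{i'}\prec x_i$. Hence the arrows form no cycle. Distinct copies have distinct frequencies, so at most one arrow leaves each tree. Let $d(i)$ be the length of the maximal directed path which starts at $i$. Along each arrow, $d(i')=d(i)+1$.

Fix an integer $M\geq2/\delta$. For a shift $u\in\{0,\ldots,M-1\}$, give the $i$-th tree the color $\chi(i)\in\{0,\ldots,M-1\}$ congruent to $d(i)+u$ modulo $M$. Call an arrow $i'\to i$, and its copy, \emph{bad} if $\chi(i')=0$. Every other arrow satisfies $\chi(i')>\chi(i)$. Each arrow is bad for exactly one shift. So, for some shift, $\prod_{l\ \mathrm{bad}}\jb{y_l}^M\leq\prod_l\jb{y_l}$, and consequently
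\[
\prod_l\jb{y_l}^{-\delta}\leq\prod_{l\ \mathrm{bad}}\jb{y_l}^{-2}\leq\prod_{l\ \mathrm{bad}}w(y_l)^{1/2}.
\]
We use this on half of the factor $\prod_l\jb{y_l}^{-2\delta}$ in \eqref{fixed}, and define
\[
X_i=\{x_{i'}:\chi(i')>\chi(i)\},\qquad\psi_i=\jb\cdot^{-\delta}\big(\nu+K^{-1}\one_{X_i}\big)^{3/4}.
\]
Then $\|\psi_i\|_Y\leq C$. Every non-leading leaf of the $i$-th tree, other than a self-copy, now has weight at most $\psi_i(y_l)$. For a leaf which is not a copy, this is clear. For a bad copy, it follows from $w\leq\nu$. For the remaining copies, it follows from $y_l\in X_i$ and $w^{1/4}K^{-1/2}\leq(w+K^{-1})^{3/4}$. A self-copy has weight at most $\jb{x_i}^{-3/4}$.

\medskip\noindent\textbf{Step 4: Conclusion of the proof.}
There are at most $M^{2k}4^K$ choices for the coloring and for the positions of the self-copies. Fix one. Since all terms are nonnegative, we may drop all constraints which couple different trees. The corresponding part of \eqref{fixed} is then at most
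\[
\sum_{\bx,\bp}g(\bp)\,G_\beta(\bx)\prod_{i=1}^{2k}V_i(p_i,x_i;X_i).
\]
Here $V_i$ is the kernel of the $i$-th tree, with $\psi_i$ on its non-leading leaves. If the tree has a self-copy, it is the kernel of Lemma \ref{repeat} with $\psi=\psi_i$. By Lemmas \ref{branch} and \ref{repeat}, $V_i(\cdot,\cdot;X_i)$ has norm at most $C^{j_i}$ on $\ell^2$, uniformly in $X_i$.

Apply these operators to $G_\beta$ one at a time, in nondecreasing order of color, each one replacing the variable $x_i$ by $p_i$. When $V_i$ is applied, the variables which define $X_i$ have not yet been replaced, and they act as parameters. So this step has norm at most $C^{j_i}$ on $\ell^2((\Z^3)^{2k})$. The sum is therefore at most $C^j\|G_\beta\|_{\ell^2}$.

This proves \eqref{fixed}, and hence \eqref{key} and \eqref{goal}. Theorem \ref{T4} follows from Lemma \ref{criterion}. \qed

\begin{thebibliography}{99}

\bibitem{B93} J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I}, Geom. Funct. Anal. 3 (1993).

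\bibitem{B96} J. Bourgain, \emph{Invariant measures for the 2D-defocusing nonlinear Schr\"odinger equation}, Comm. Math. Phys. 176 (1996).

\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. 182 (2015); arXiv:1403.5335.

\bibitem{CHPS} T. Chen, C. Hainzl, N. Pavlovi\'c and R. Seiringer, \emph{Unconditional uniqueness for the cubic Gross-Pitaevskii hierarchy via quantum de Finetti}, Comm. Pure Appl. Math. 68 (2015).

\bibitem{CP1} T. Chen and N. Pavlovi\'c, \emph{On the Cauchy problem for focusing and defocusing Gross-Pitaevskii hierarchies}, Discrete Contin. Dyn. Syst. 27 (2010).

\bibitem{CP4} T. Chen and N. Pavlovi\'c, \emph{A new proof of existence of solutions for focusing and defocusing Gross-Pitaevskii hierarchies}, Proc. Amer. Math. Soc. 141 (2013).

\bibitem{CL} Z. Chen and C. Liu, \emph{On the Cauchy problem for Gross-Pitaevskii hierarchies}, arXiv:1010.3827.

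\bibitem{ESY} L. Erd\H{o}s, B. Schlein and H.-T. Yau, \emph{Derivation of the cubic non-linear Schr\"odinger equation from quantum dynamics of many-body systems}, Invent. Math. 167 (2007).

\bibitem{GSS} P. Gressman, V. Sohinger and G. Staffilani, \emph{On the uniqueness of solutions to the periodic 3D Gross-Pitaevskii hierarchy}, J. Funct. Anal. 266 (2014), 4705--4764.

\bibitem{HR} S. Hadama and A. Rout, \emph{Applications of renormalisation to orthonormal Strichartz estimates and the NLS system on the circle}, arXiv:2604.00252.

\bibitem{HK} S. Herr and B. Kwak, \emph{Strichartz estimates and global well-posedness of the cubic NLS on $\T^2$}, arXiv:2309.14275.

\bibitem{HS} S. Herr and V. Sohinger, \emph{The Gross-Pitaevskii hierarchy on general rectangular tori}, Arch. Ration. Mech. Anal. 220 (2016).

\bibitem{KM} S. Klainerman and M. Machedon, \emph{On the uniqueness of solutions to the Gross-Pitaevskii hierarchy}, Comm. Math. Phys. 279 (2008), 169--185.

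\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an, \emph{On a problem of K. Zarankiewicz}, Colloq. Math. 3 (1954).

\bibitem{So} V. Sohinger, \emph{Local existence of solutions to randomized Gross-Pitaevskii hierarchies}, Trans. Amer. Math. Soc. 368 (2016), 1759--1835.

\bibitem{So2} V. Sohinger, \emph{A rigorous derivation of the defocusing cubic nonlinear Schr\"odinger equation on $\T^3$ from the dynamics of many-body quantum systems}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015).

\bibitem{SoSt} V. Sohinger and G. Staffilani, \emph{Randomization and the Gross-Pitaevskii hierarchy}, Arch. Ration. Mech. Anal. 218 (2015).

\end{thebibliography}

\end{document}
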